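\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
Let $n\geq 2$ be an integer and $q$ a prime power such that $\PSL_n(\F_q)$ is simple. We prove that every element of $\PSL_n(\F_q)$ is a commutator of two elements of \emph{coprime} orders, proving Shumyatsky's conjecture for all the finite simple linear groups.
\end{abstract}

\title{Coprime Commutators in the Linear Groups}
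\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Ore \cite{Or} showed in 1951 that, for $n\geq 5$, every element of the alternating group $A_n$ is a commutator, and suggested that the same might hold in every finite nonabelian simple group. The linear groups $\PSL_n(\F_q)$ were settled by R.~C.~Thompson \cite{Th}, and the groups of Lie type over fields with more than eight elements by Ellers and Gordeev \cite{EG}. Liebeck, O'Brien, Shalev and Tiep \cite{LOST} completed the proof in 2010.

Refinements of Ore's problem ask how much may be demanded of the two entries of the commutator. Write $[y,x]=yxy^{-1}x^{-1}$, and call an element of a finite group $G$ a \emph{coprime commutator} if it equals $[y,x]$ for some $x,y\in G$ whose orders are coprime. Shumyatsky \cite{Sh} studied these elements, and their iterates, because they detect nilpotency and Fitting height. He proposed the following strengthening of Ore's conjecture:
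\begin{quote}
Every element of a finite nonabelian simple group is a coprime commutator.
\end{quote}
He proved it for the alternating groups \cite{Sh}. Pellegrini and Shumyatsky \cite{PS} proved it for $\PSL_2(\F_q)$ with $q>3$, and Zini \cite{Zi} for the Suzuki groups. To our knowledge, it has not been established for any family of groups of Lie type of rank greater than one. This article proves it for the linear groups, with no restriction on the rank or on the field.

\begin{thm}\label{mainthm}
Let $n\geq 2$ and $(n,q)\neq(2,2),(2,3)$. Then every element of $\PSL_n(\F_q)$ is a commutator of two elements of coprime orders.
\end{thm}

For $n\geq 4$ the result already holds in $\SL_n(\F_q)$, and one entry may be taken from a fixed conjugacy class. Recall that a prime $\ell$ is a \emph{primitive prime divisor} of $q^m-1$ if $q$ has multiplicative order $m$ modulo $\ell$. By Zsigmondy's theorem \cite{Zs}, such a prime exists for every $m\geq 3$ unless $(m,q)=(6,2)$.

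\begin{thm}\label{slthm}
Let $n\geq 4$ and $(n,q)\neq(7,2)$, and let $\ell$ be a primitive prime divisor of $q^{n-1}-1$. There is a conjugacy class $X$ of elements of order $\ell$ in $\SL_n(\F_q)$ such that every nonscalar $z\in\SL_n(\F_q)$ can be written as $z=[y,x]$, where $x\in X$ and $y\in\SL_n(\F_q)$ has order prime to $\ell$.
\end{thm}

\noindent The proof has two steps. Let $X$ be the class of matrices with characteristic polynomial $(t-1)h(t)$, where $h$ is irreducible of degree $n-1$ and the determinant is $1$.
\begin{enumerate}
\item For every nonscalar $z\in\SL_n(\F_q)$ there is an $x\in X$ such that $zx\in X$.
\item Any two elements of $X$ are conjugate under an element $y\in\SL_n(\F_q)$ that \emph{stabilizes a plane}. For a suitable $h$, the elements of $X$ have order $\ell$, while $\ell$ does not divide the order of the stabilizer of a plane.
\end{enumerate}
Dimension $3$ and the group $\SL_7(\F_2)$ need separate arguments, and for dimension $2$ we quote \cite{PS}.

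Let us say where these steps come from. Step (1) uses the method by which Kishore and Mallick \cite{KM1,KM2} proved Larsen's conjecture on sums of two $k$th powers in $M_n(\F_q)$. They fix the eigenline of one summand, reduce the decomposition to finding an operator $B$ with prescribed characteristic polynomial such that a given vector $c$ is cyclic for $A-B$, and build $B$ one vector at a time as a simple map. We carry this out with $AB$ in place of $A-B$. In the additive problem the two sets of forbidden vectors can cover the whole space when $q=2$, and \cite{KM2} needs an additional construction. In our setting both sets contain $0$, so a single count serves for every $q$.

The existence assertion in step (1) is not new. It is a special case of a theorem of Nielsen on products of cyclic classes, stated in \cite{LWZ}, which continues work of Lev \cite{Le}. We give the proof because it is short and also bounds the number of solutions from below. Classes attached to primitive prime divisors are likewise a standard tool for covering finite simple groups; see, for example, \cite{LST}.

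A theorem on products of conjugacy classes, however, controls only \emph{one} entry of a commutator. Once $x$ and $zx$ are known to be conjugate, the other entry $y$ ranges over a coset of the centralizer of $x$. This coset has roughly $q^{n-1}$ elements, far fewer than the number of elements of order divisible by $\ell$, so a comparison of sizes does not produce a suitable $y$. Step (2) is the new ingredient. Each of $x$ and $zx$ has a unique eigenline, and we choose a plane containing both lines. The centralizer of $x$ has just enough freedom to make $y$ preserve this plane and, independently, to make $\det y=1$. Our argument does not settle the conjecture for the other groups of Lie type.

The article is arranged as follows. Step (1) is proved in \S\ref{multdecomp}, and step (2) and Theorem \ref{slthm} in \S\ref{planes}. In \S\ref{exceptional} we treat $\PSL_3(\F_q)$ and $\SL_7(\F_2)$. Theorem \ref{mainthm} is proved in \S\ref{mainsec}.

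\section{Multiplicative decompositions in $\SL_n(\F_q)$}\label{multdecomp}

Throughout, $F:=\F_q$ has characteristic $p$, and $V:=F^n$. We write $\chi_D$ for the characteristic polynomial of an operator $D$, and $\adj$ for the adjugate. In this section $W$ is a vector space of dimension $m\geq 1$ over $F$. A vector $c\in W$ is \emph{cyclic} for $D\in\End_F(W)$ if the vectors $D^jc$, $j\geq 0$, span $W$. If $U$ is a proper subspace of $W$, a linear map $S:U\to W$ is \emph{simple} if $S(N)\subseteq N$ holds for no nonzero subspace $N\subseteq U$.

\subsection{Cyclic vectors and simple maps}

We begin with the classical pole placement lemma.

\begin{lem}\label{pole}
Let $c$ be cyclic for $D\in\End_F(W)$. Then $r\mapsto r\adj(tI-D)c$ is a bijection from $W^*$ onto the space of polynomials of degree less than $m$. Consequently, every monic polynomial of degree $m$ equals $\chi_{D+cr}$ for exactly one $r\in W^*$.
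\end{lem}

\begin{proof}
In $F((t^{-1}))$ we have
$$
r\adj(tI-D)c=\chi_D(t)\sum_{j\geq 0}r(D^jc)\,t^{-j-1}.
$$
If this vanishes, then $r$ kills every $D^jc$, so $r=0$. The map is therefore an injective linear map between spaces of dimension $m$. The last assertion follows from the identity $\chi_{D+cr}=\chi_D-r\adj(tI-D)c$.
\end{proof}

We need two facts on extensions of simple maps, both of which are used in \cite{KM2}. The first goes back to Wimmer \cite{Wi}; see also \cite{Ra}.

\begin{lem}\label{hyperplane}
Let $S$ be a simple map on a hyperplane $H\subset W$, and let $h$ be monic of degree $m$. Then $S$ has a unique extension $B\in\End_F(W)$ with $\chi_B=h$.
\end{lem}

\begin{proof}
Write $H=\ker\xi$ with $\xi\in W^*$, and let $B_0$ be any extension of $S$. The subspace $\bigcap_{j\geq 0}\ker(\xi B_0^j)$ is $B_0$-invariant and lies in $H$, so it is zero. Thus $\xi$ is cyclic for the transpose of $B_0$. The extensions of $S$ are the operators $B_0+w\xi$ with $w\in W$, and we apply Lemma \ref{pole} to their transposes.
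\end{proof}

\begin{lem}(\cite[Lemma 2.10]{ARV})\label{onestep}
Let $K\subset U\subset W$ be subspaces with $\dim K=i-1$ and $\dim U=i$, where $1\leq i\leq m-1$. Every simple map $S:K\to W$ has exactly $q^m-q^i$ simple extensions to $U$. Equivalently, given $u\in U\setminus K$, there are exactly $q^i$ vectors $w\in W$ for which the extension of $S$ by $u\mapsto w$ is not simple.
\end{lem}

\subsection{Existence of multiplicative decompositions}

Put
$$
N_m(q):=\prod_{i=1}^{m-1}\left(q^m-2q^i+1\right).
$$
Each factor is at least $q^{m-1}(q-2)+1$, so $N_m(q)\geq 1$ for every $q$. The following is the multiplicative counterpart of the main construction of \cite{KM2}.

\begin{prop}\label{cyclicprop}
Let $A\in\End_F(W)$ and $0\neq c\in W$ satisfy $AW+Fc=W$. For every monic $h$ of degree $m$, there are at least $N_m(q)$ operators $B\in\End_F(W)$ such that $\chi_B=h$ and $c$ is cyclic for $AB$.
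\end{prop}

\begin{proof}
Set $u_1:=c$. We choose vectors $w_1,\ldots,w_{m-1}\in W$ in turn, and put $u_{i+1}:=Aw_i$ and $U_i:=\spn(u_1,\ldots,u_i)$. The choice of $w_i$ is subject to two requirements:
\begin{enumerate}
\item[(a)] the map $S_i:U_i\to W$ given by $S_i(u_j)=w_j$ for $1\leq j\leq i$ is simple;
\item[(b)] $Aw_i\notin U_i$.
\end{enumerate}
Here $U_0=0$, and $S_0$ is the zero map on $U_0$, which is simple.

Let $1\leq i\leq m-1$, and suppose that $w_1,\ldots,w_{i-1}$ have been chosen. Then $u_1,\ldots,u_i$ are independent and $S_{i-1}$ is simple. By Lemma \ref{onestep}, exactly $q^i$ choices of $w_i$ violate (a). The choices violating (b) form the kernel of the composite
$$
W\xrightarrow{\ A\ }W\longrightarrow W/U_i .
$$
This composite is surjective, because $c\in U_i$ and $AW+Fc=W$. So exactly $q^i$ choices violate (b). The choice $w_i=0$ violates both requirements: it makes the line $Fu_i$ invariant under $S_i$, and it gives $Aw_i=0$. Hence at least $q^m-2q^i+1$ choices are allowed.

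We obtain at least $N_m(q)$ sequences $(w_1,\ldots,w_{m-1})$. For each of them, $(u_1,\ldots,u_m)$ is a basis of $W$ and $S_{m-1}$ is simple on the hyperplane $U_{m-1}$. By Lemma \ref{hyperplane}, $S_{m-1}$ extends to an operator $B$ with $\chi_B=h$. Then $ABu_i=Aw_i=u_{i+1}$ for $1\leq i\leq m-1$, so $c$ is cyclic for $AB$. Finally, $w_i=B(AB)^{i-1}c$, so different sequences give different operators.
\end{proof}

Now let $n\geq 3$ and $m:=n-1$. For a monic irreducible polynomial $h\in F[t]$ of degree $m$ with $h(0)=(-1)^m$, define
$$
X_h:=\{x\in M_n(F):\chi_x=(t-1)h\}.
$$
The condition on $h(0)$ says that $X_h\subset\SL_n(F)$. Since $m\geq 2$, we have $h(1)\neq 0$, and every element of $X_h$ has a unique eigenline.

\begin{thm}\label{productthm}
Let $z\in\SL_n(F)$, and let $L\subset V$ be a line that is not $z$-stable. There are at least $N_{n-1}(q)$ elements $x\in X_h$ with eigenline $L$ such that $zx\in X_h$. In particular, for every nonscalar $z\in\SL_n(F)$ there is an $x\in X_h$ with $zx\in X_h$.
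\end{thm}

\begin{proof}
Choose a generator of $L$ and a complement $W$ of $L$, and write
$$
z=\begin{pmatrix}a&b\\ c&A\end{pmatrix}
$$
with respect to $V=L\oplus W$. Then $c\neq 0$ because $L$ is not $z$-stable, and $AW+Fc=W$ because $z$ is surjective. Let $B$ be any of the operators given by Proposition \ref{cyclicprop}. For $r\in W^*$, put
$$
x_r:=\begin{pmatrix}1&r\\ 0&B\end{pmatrix}\in X_h,
\qquad\text{so that}\qquad
zx_r=\begin{pmatrix}a&ar+bB\\ c&cr+AB\end{pmatrix}.
$$
In $tI-zx_r$, subtract from the second block column the product of the first column with $r$. This gives
$$
\chi_{zx_r}=\det\begin{pmatrix}t-a&-bB-t\,r\\ -c&tI-AB\end{pmatrix}
=\chi_{zx_0}-t\cdot r\adj(tI-AB)c .
$$
The polynomials $\chi_{zx_0}$ and $(t-1)h$ are monic of degree $n$, and both have constant term $(-1)^n$. Their difference is therefore $t\,g(t)$ with $\deg g<m$. Since $c$ is cyclic for $AB$, Lemma \ref{pole} gives an $r$ with $r\adj(tI-AB)c=g$. For this $r$ we have $zx_r\in X_h$.

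Different operators $B$ give different elements $x_r$, which proves the bound. The last assertion follows because a nonscalar matrix moves some line.
\end{proof}

\section{Invariant Planes and Primitive Prime Divisors}\label{planes}

We turn to the second entry of the commutator. Keep the notation $X_h$, with $n\geq 3$.

\begin{prop}\label{planeprop}
Let $x,x'\in X_h$. There exist $y\in\SL_n(F)$ and a two-dimensional subspace $\Pi\subset V$ such that
$$
yxy^{-1}=x',\qquad y\Pi=\Pi .
$$
In particular, $X_h$ is a single conjugacy class of $\SL_n(F)$.
\end{prop}

\begin{proof}
As $t-1$ and $h$ are coprime, we have
$$
V=Fe\oplus W=Fe'\oplus W',
$$
where $xe=e$, $x'e'=e'$, $W=\ker h(x)$ and $W'=\ker h(x')$. Let $\Pi$ be a two-dimensional subspace containing $e$ and $e'$; we allow these vectors to be proportional. Since $W$ is a hyperplane not containing $e$, the intersection $\Pi\cap W$ is a line $Fw$. In the same way $\Pi\cap W'$ is a line $Fw'$. Thus
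$$
\Pi=Fe\oplus Fw=Fe'\oplus Fw'.
$$

Let $E$ be the field $F[t]/(h)$. The spaces $W$ and $W'$ are one-dimensional over $E$, with $t$ acting as $x$ on $W$ and as $x'$ on $W'$. Hence there is an $E$-linear isomorphism $\theta:W\to W'$ with $\theta(w)=w'$. For $\alpha\in F^\times$, define $y_\alpha\in\GL_n(F)$ by
$$
y_\alpha e=\alpha e',\qquad y_\alpha|_W=\theta .
$$
Then $y_\alpha x=x'y_\alpha$, as one checks on $e$ and on $W$. Moreover, for \emph{every} $\alpha$,
$$
y_\alpha\Pi=Fe'\oplus Fw'=\Pi .
$$
Since $\det y_\alpha=\alpha\det y_1$, we may choose $\alpha$ so that $\det y_\alpha=1$.
\end{proof}

\begin{lem}\label{ppd}
Let $m\geq 2$, and let $\ell$ be a primitive prime divisor of $q^m-1$.
\begin{enumerate}
\item[(a)] There is a monic irreducible $h\in F[t]$ of degree $m$ such that $h(0)=(-1)^m$ and $h$ divides $t^\ell-1$.
\item[(b)] If $y\in\GL_n(F)$ stabilizes a chain $0=V_0\subset V_1\subset\cdots\subset V_s=V$ in which $\dim V_j/V_{j-1}<m$ for all $j$, then the order of $y$ is prime to $\ell$.
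\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta\in\F_{q^m}^\times$ have order $\ell$. It lies in no field $\F_{q^i}$ with $i<m$, so its minimal polynomial $h$ over $F$ has degree $m$. The norm of $\zeta$ is an element of $F^\times$ of order dividing $\ell$, and $\ell\nmid q-1$. Hence the norm is $1$, which proves (a).

The order of the stabilizer of the chain in (b) is a power of $p$ times a product of factors $q^i-1$ with $1\leq i<m$. None of these is divisible by $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slthm}]
Take $h$ as in Lemma \ref{ppd}(a) with $m=n-1$, and put $X:=X_h$. This is a conjugacy class of $\SL_n(F)$ by Proposition \ref{planeprop}. Its elements have order $\ell$, because $(t-1)h$ divides $t^\ell-1$.

Let $z\in\SL_n(F)$ be nonscalar. By Theorem \ref{productthm}, there is an $x\in X$ with $zx\in X$. By Proposition \ref{planeprop}, there is a $y\in\SL_n(F)$ that stabilizes a plane $\Pi$ and satisfies $yxy^{-1}=zx$. Then $z=[y,x]$. The chain $0\subset\Pi\subset V$ has quotients of dimensions $2$ and $n-2$, and both are less than $n-1$ since $n\geq 4$. By Lemma \ref{ppd}(b), the order of $y$ is prime to $\ell$.
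\end{proof}

\begin{remark}
Scalar matrices other than $I$ must be excluded in Theorem \ref{slthm}. Indeed, if $[y,x]$ is central, then $[y,x]^j=[y^j,x]=[y,x^j]$ for all $j$. Its order thus divides the orders of both $x$ and $y$.
\end{remark}

\section{The Exceptional Cases}\label{exceptional}

For $n=3$, stabilizing a plane does not force the order of $y$ to be prime to $\ell$. For $(n,q)=(7,2)$, the prime $\ell$ does not exist. In both cases we replace $X$ by a class of irreducible elements. We use without further comment that the set of coprime commutators in $\SL_n(F)$ is invariant under conjugation by $\GL_n(F)$, and that it maps into the set of coprime commutators in $\PSL_n(F)$.

\subsection{Dimension three}

\begin{prop}\label{dimthree}
For every $q$, every element of $\PSL_3(\F_q)$ is a coprime commutator.
\end{prop}

\begin{proof}
Let $\ell$ be a primitive prime divisor of $q^3-1$, and let $t^3-f_2t^2-f_1t-1$ be the polynomial given by Lemma \ref{ppd}(a) with $m=3$. For $b,c\in F$ and $d_1,d_2,d_3\in F^\times$ with $d_1d_2d_3=1$, put
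$$
x:=\begin{pmatrix}0&0&1\\ 1&0&f_1\\ 0&1&f_2\end{pmatrix},\qquad
y:=\begin{pmatrix}d_1&0&c\\ 0&d_2&b\\ 0&0&d_3\end{pmatrix}.
$$
Both matrices lie in $\SL_3(F)$. The order of $x$ is $\ell$, and the order of $y$ is prime to $\ell$ by Lemma \ref{ppd}(b). So $[y,x]$ is a coprime commutator.

We have $tI-[y,x]=(t\,xy-yx)(xy)^{-1}$. From the third column of $t\,xy-yx$, subtract $f_1$ times the first column and $f_2$ times the second. The result is
$$
M(t)=\begin{pmatrix}
0&-c&d_3t-d_1\\
d_1t-d_2&-b&c't\\
0&d_2t-d_3&b't
\end{pmatrix},
\qquad
\begin{aligned}
b'&:=b+f_2(d_3-d_2),\\
c'&:=c+f_1(d_3-d_1).
\end{aligned}
$$
Therefore $\lambda I-[y,x]$ and $M(\lambda)$ have the same rank for every $\lambda\in\overline F$, and
\begin{equation}\label{charpoly}
\chi_{[y,x]}=\det M(t)=(d_1t-d_2)\bigl((d_2t-d_3)(d_3t-d_1)+cb't\bigr).
\end{equation}
Note that $b'$ can be given any value in $F$ by the choice of $b$.

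The identity is a coprime commutator, so let $z\in\SL_3(F)$ be nonscalar. Either $\chi_z$ has a simple root in $F$, or it has a triple root $\mu\in F$, or it is irreducible. If it has a triple root $\mu$, then $\mu^3=1$, and replacing $z$ by $\mu^{-1}z$ makes $z$ unipotent without changing its image in $\PSL_3(F)$. This leaves five cases.

\begin{enumerate}
\item Suppose that $z$ has a simple eigenvalue $\nu\in F$, and that all its eigenspaces over $\overline F$ are lines. Take $(d_1,d_2,d_3)=(1,\nu,\nu^{-1})$ and $c=1$. Then \eqref{charpoly} becomes
$$
(t-\nu)\bigl(t^2+(b'-\nu-\nu^{-2})t+\nu^{-1}\bigr),
$$
which equals $\chi_z$ for a suitable $b'$. The upper left $2\times 2$ minor of $M(\lambda)$ is $\lambda-\nu$, and $\nu$ is a simple root of $\chi_z$. So all eigenspaces of $[y,x]$ are lines. Both $z$ and $[y,x]$ are then similar to the companion matrix of $\chi_z$.

\item Suppose that $z$ has a simple eigenvalue in $F$ and also a two-dimensional eigenspace. Then $z$ is similar to $\diag(\mu^{-2},\mu,\mu)$ with $\mu\in F^\times$ and $\mu^3\neq 1$. Take $(d_1,d_2,d_3)=(\mu,\mu^{-1},1)$ and $c=b'=0$. Then \eqref{charpoly} equals $(t-\mu^{-2})(t-\mu)^2$, and the first and third rows of $M(\mu)$ vanish. Hence $[y,x]$ is similar to $z$.

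\item Suppose that $z$ is unipotent with a single Jordan block. Take $d_1=d_2=d_3=1$, $c=1$ and $b=0$, so that $b'=0$ and $c'=1$. Then \eqref{charpoly} equals $(t-1)^3$, and $M(1)$ has rank $2$. Hence $[y,x]$ is similar to $z$.

\item Suppose that $z$ is a transvection. Let $B\in\SL_2(F)$ be an irreducible element of order $q+1$, and let $r$ be a nonzero row vector of length $2$. Then
$$
\left[\begin{pmatrix}1&0\\ 0&B\end{pmatrix},\begin{pmatrix}1&r\\ 0&I\end{pmatrix}\right]
=\begin{pmatrix}1&r(B^{-1}-I)\\ 0&I\end{pmatrix}
$$
is a transvection, hence similar to $z$. The two entries of this commutator have orders $q+1$ and $p$.

\item Suppose that $\chi_z$ is irreducible. Identify $V$ with $\F_{q^3}$ so that $z$ is multiplication by an element of the group $T$ of elements of norm $1$. Put $d:=\gcd(3,q-1)$. The image $\overline T$ of $T$ in $\PSL_3(F)$ is cyclic of order $(q^2+q+1)/d$. This order is prime to $3$: if $d=1$ then $3\nmid q^2+q+1$, and if $d=3$ then $q^2+q+1\equiv 3\pmod 9$. It is also prime to $q-1$, because $\gcd(q^2+q+1,q-1)=d$.

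The map $\sigma:v\mapsto v^q$ permutes a normal basis cyclically, so it is an element of order $3$ in $\SL_3(F)$. For $\tau\in T$ we have $[\sigma,\tau]=\tau^{q-1}$. Since raising to the power $q-1$ is a bijection of $\overline T$, the image of $z$ is the commutator of the image of $\sigma$ with an element of $\overline T$. The orders of these two elements are coprime.\qedhere
\end{enumerate}
\end{proof}

\subsection{The group $\SL_7(\F_2)$}

Let $G:=\SL_7(\F_2)=\GL_7(\F_2)$, and let $X$ be a conjugacy class of elements of order $127$. An element $x\in X$ is irreducible and generates its own centralizer. We need the following special case of Green's description \cite{Gr} of the characters of $\GL_n(\F_q)$; see also \cite{LRS}. The irreducible characters $\psi$ of $G$ with $\psi(x)\neq 0$ are of two kinds:
\begin{enumerate}
\item[(i)] the seven unipotent characters indexed by hook partitions, which satisfy $\psi(x)=\pm1$ and have degrees
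$$
1,\quad 126,\quad 5208,\quad 89280,\quad 666624,\quad 2064384,\quad 2097152;
$$
\item[(ii)] cuspidal characters, all of degree $\prod_{i=1}^{6}(2^i-1)=615195$.
\end{enumerate}
The character of degree $126$ in (i) is the permutation character on nonzero vectors minus the trivial character. By column orthogonality, the sum of $|\psi(x)|^2$ over the characters in (ii) is $127-7=120$.

\begin{prop}\label{seven}
Every element of $\SL_7(\F_2)$ is a coprime commutator.
\end{prop}

\begin{proof}
Let $1\neq z\in G$. If $z$ has a Jordan block of size $1$ for the eigenvalue $1$, then $z$ is conjugate to a nonidentity element of the subgroup $\SL_6(\F_2)$. Theorem \ref{slthm} applies to this subgroup, with $\ell=31$.

Suppose that there is no such block. Then $\dim\ker(z-I)\leq 3$. Every other eigenvalue $\lambda$ of $z$ lies outside $\F_2$, so it has the same multiplicity as the distinct eigenvalue $\lambda^2$. Thus $z$ has at most three Jordan blocks for each eigenvalue. If the blocks for $\lambda$ have sizes $n_{\lambda,i}$, then the algebra of matrices commuting with $z$ has dimension
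$$
\sum_\lambda\sum_{i,j}\min(n_{\lambda,i},n_{\lambda,j})\leq 3\sum_\lambda\sum_i n_{\lambda,i}=21 .
$$
Hence $|\psi(z)|\leq|C_G(z)|^{1/2}\leq 2^{21/2}<1450$ for every irreducible character $\psi$. For the character of degree $126$ we have the better bound $|\psi(z)|=|2^{\dim\ker(z-I)}-2|\leq 6$.

By Frobenius' formula, the number of $x\in X$ with $zx\in X$ is
$$
\frac{|X|^2}{|G|}\sum_\psi\frac{|\psi(X)|^2\,\overline{\psi(z)}}{\psi(1)},
$$
where $\psi(X)$ denotes the value of $\psi$ on $X$. The trivial character contributes $1$ to the sum. The total contribution of the others has absolute value at most
$$
\frac{6}{126}+1450\left(\frac{1}{5208}+\frac{4}{89280}+\frac{120}{615195}\right)<0.7 .
$$
So there is an $x\in X$ with $zx\in X$.

Fix $0\neq v\in V$. Both $x$ and $zx$ make $V$ a one-dimensional space over the field $\F_2[t]/(\chi_x)$. Hence there is a $y\in G$ with $yxy^{-1}=zx$ and $yv=v$. Then $z=[y,x]$, and the order of $y$ is prime to $127$ by Lemma \ref{ppd}(b) with $m=7$.
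\end{proof}

\section{Main Theorem}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $n=2$ and $q>3$, the assertion is the theorem of Pellegrini and Shumyatsky \cite{PS}. For $n=3$ it is Proposition \ref{dimthree}, and for $(n,q)=(7,2)$ it is Proposition \ref{seven}.

In all remaining cases $n\geq 4$, and $q^{n-1}-1$ has a primitive prime divisor $\ell$. The identity equals $[1,1]$. Any other element of $\PSL_n(\F_q)$ is the image of a nonscalar $z\in\SL_n(\F_q)$. By Theorem \ref{slthm}, $z=[y,x]$ with $x,y\in\SL_n(\F_q)$, where $x$ has order $\ell$ and $y$ has order prime to $\ell$. The orders of the images of $x$ and $y$ in $\PSL_n(\F_q)$ divide the orders of $x$ and $y$ respectively, so they are coprime.
\end{proof}

\end{document}
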